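\documentclass[12pt,a4paper]{article}
\usepackage[width=17cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hf}{\hat f}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Entire Curves Generating\\ All Movable Nevanlinna Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie conjectured that every compact Oka manifold contains an entire curve whose concentric discs generate all Nevanlinna and Ahlfors currents. The Ahlfors half was proved by Chen, Forn\ae ss and Xie. We settle the Nevanlinna half. First, we show that it holds on every compact homogeneous manifold, in particular on projective spaces and tori, and that it fails on the blow-up of $\CP^2$ at a point. Next, we prove a corrected form on every projective manifold with the weak Oka-1 property: the concentric discs of a generic entire curve generate all Nevanlinna currents of all Zariski dense entire curves. These currents form a compact convex set, and they are exactly the ones that can be generated by discs centered at any prescribed point.
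\end{abstract}

\section{\bf Introduction}

The Green--Griffiths conjecture predicts that an entire curve, that is, a nonconstant holomorphic map from $\C$, cannot be Zariski dense in a projective manifold of general type. To treat surfaces with $c_1^2>c_2$, McQuillan~\cite{McQ} attached to an entire curve certain positive closed currents, now called {\sl Nevanlinna currents}; see also~\cite{Bru}. Their unweighted counterparts, the {\sl Ahlfors currents}, underlie Duval's refinement~\cite{Duv} of Brody's lemma. Both kinds are limits of normalized integrals over holomorphic discs (see Section~\ref{sec:currents}).

The limit depends on the choice of radii. Huynh and Xie~\cite{HX} found an entire curve with cohomologically distinct currents, and Sibony then asked whether one entire curve in $\CP^n$, or in a torus, can produce all Ahlfors currents. Xie~\cite[Theorem A]{Xie} obtained all Nevanlinna and Ahlfors currents from one curve, on any compact manifold with the weak Oka-1 property, by letting the centers of the discs move in $\C$. With concentric discs he obtained all the fibers of a product of two elliptic curves~\cite[Theorem B]{Xie}, and he proposed the following.

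\begin{Conj}[\cite{Xie}]\label{conj}
Every compact Oka manifold $X$ admits an entire curve whose concentric discs generate all Nevanlinna currents and all Ahlfors currents on $X$.
\end{Conj}

Wu and Xie~\cite{WX} verified this for tori up to cohomological equivalence. To state the strongest earlier result, say that $X$ has the {\sl weak Oka-1 property} if every holomorphic map from a neighborhood of a closed disc to $X$ is a uniform limit on that disc of holomorphic maps $\C\to X$. This is equivalent to the definition in~\cite{Xie}, by~\cite[Proposition 3.1]{CFX}, and it holds for Oka manifolds.

\begin{Thm}[Chen--Forn\ae ss--Xie~\cite{CFX}]\label{thm:CFX}
Every compact complex manifold with the weak Oka-1 property admits an entire curve whose concentric discs generate all Ahlfors currents.
\end{Thm}

Their proof attaches a disc $f(z^m)$ to the curve already constructed, with $m$ so large that the new area dominates the old. The Nevanlinna integral of $f(z^m)$, however, does not depend on $m$. To our knowledge, the Nevanlinna half of Conjecture~\ref{conj} has been open even for $\CP^2$. We shall see that the answer depends on where in $X$ the discs can be centered.

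\begin{Def}
A Nevanlinna current on $X$ is {\sl movable} if, for every $x\in X$, it is generated by a sequence of discs $f_i$ with $f_i(0)=x$. We denote the set of these currents by $\cM(X)$.
\end{Def}

\noindent{\bf Convention.} Manifolds are connected and of positive dimension. We write $\D_r=\{|z|<r\}$ and $\D=\D_1$. The set of Nevanlinna currents generated by the concentric discs of an entire curve $g$ is denoted by $\cN(g)$. A property holds for a {\sl generic} entire curve if it holds on a dense $G_\delta$ subset of the space of holomorphic maps $\C\to X$, which is completely metrizable in the compact-open topology.

\medskip\noindent
{\bf Theorem A.} {\it Let $X$ be a compact complex manifold with the weak Oka-1 property. A generic entire curve in $X$ has dense image, and its concentric discs generate every movable Nevanlinna current and every Ahlfors current on $X$. Any two such currents, one of each kind, are generated along a common sequence of radii.}

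\medskip
This contains Theorem~\ref{thm:CFX}, and it leads to the answer to Conjecture~\ref{conj}.

\medskip\noindent
{\bf Theorem B.} {\it
{\rm(1)} Let $X$ be a compact complex manifold which is homogeneous, or has a homogeneous finite unramified cover. Then every Nevanlinna current on $X$ is movable, and Conjecture~\ref{conj} holds for $X$.

{\rm(2)} Let $X$ be a uniruled projective manifold containing a prime divisor $D$ and a rational curve $\Gamma$ with $D\cdot\Gamma<0$. Then no entire curve generates all Nevanlinna currents on $X$ by concentric discs. In particular, Conjecture~\ref{conj} fails for the blow-up of $\CP^2$ at a point.}

\medskip
Part (1) covers projective spaces, flag manifolds and tori. It contains~\cite[Theorem B]{Xie}, and it upgrades the theorem of Wu and Xie from cohomology classes to currents. Among smooth rational surfaces, the conclusion of the conjecture holds exactly for $\CP^2$ and $\CP^1\times\CP^1$, since all the others contain a rational curve of negative self-intersection.

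Part (2) is a short consequence of the First Main Theorem, used as in the well-known proof that the Nevanlinna currents of a Zariski dense curve are nef~\cite{McQ,Bru}. It suggests that one should ask only for the currents of Zariski dense curves. Our main result says that this corrected conjecture is true in the projective case.

\medskip\noindent
{\bf Theorem C.} {\it On a projective manifold $X$, every Nevanlinna current of a Zariski dense entire curve is movable. If moreover $X$ has the weak Oka-1 property, then a generic entire curve $g$ satisfies
\[
\cN(g)\;=\;\cM(X)\;=\bigcup_{h:\,\C\to X\ \text{\rm Zariski dense}}\cN(h),
\]
and this set is compact and convex.}

\medskip
Thus, on projective manifolds, no Zariski dense curve can generate more than the curves of Theorem~A. We do not know whether projectivity can be dropped. Convexity for the set of all Ahlfors currents is due to Cattalani~\cite{Cat}.

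Our method comes from Poletsky's theory of discs~\cite{Pol}, extended to manifolds by L\'arusson--Sigurdsson~\cite{LS} and Rosay~\cite{Ros}. Its combination with the Hahn--Banach theorem follows Bu and Schachermayer~\cite{BS}. Envelopes of the Nevanlinna integral of a closed form were studied by Magn\'usson~\cite{Mag}, and recently by Li, Sun, Wang and Zhou~\cite{LSWZ} in order to produce rational curves. To keep the length-area condition we add a length term to that functional. The envelope then need not be quasi-plurisubharmonic. The main work for Theorem~C is to find substitutes, for such envelopes, of Demailly's regularization~\cite{Dem} and of Siu's theorem on Lelong numbers~\cite{Siu74}.

Section~\ref{sec:currents} fixes notation. In Section~\ref{sec:graft} we graft families of discs onto a given disc. Sections~\ref{sec:env}, \ref{sec:hom} and~\ref{sec:dense} prove Theorems A, B and C respectively.

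\section{\bf Nevanlinna and Ahlfors currents}\label{sec:currents}

Let $X$ be a compact complex manifold of dimension $n$ with a Hermitian form $\omega$, and let $B(x,r)$ denote the metric balls. A {\sl disc} is a holomorphic map $f$, possibly constant, from a neighborhood of $\Db$ to $X$. Its {\sl center} is $f(0)$. Let $\mathrm{d}A$ be Lebesgue measure on $\C$, and let $\sigma$ be the rotation invariant probability measure on $\partial\D$.

For a smooth real $(1,1)$-form $\theta$ on $X$, not necessarily closed, write $f^*\theta=\theta(f')\dd A$, and put $|f'|^2=\omega(f')$. Define
\begin{align*}
N_f(\theta)&=\int_0^1\frac{\mathrm{d}t}{t}\int_{\D_t}f^*\theta=\int_\D\log\frac1{|z|}\,\theta(f')\dd A,
& A_f(\theta)&=\int_\D f^*\theta,\\
L(f)&=\int_0^1\operatorname{Length}(f|_{\partial\D_t})\,\frac{\mathrm{d}t}{t}=\int_\D\frac{|f'|}{|z|}\dd A,
& \ell(f)&=\operatorname{Length}(f|_{\partial\D}),
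\end{align*}
and $T(f)=N_f(\omega)$. A sequence of nonconstant discs $f_i$ {\sl generates the Nevanlinna current} $S$ if $N_{f_i}/T(f_i)\to S$ weakly and $L(f_i)/T(f_i)\to0$. It {\sl generates the Ahlfors current} $S'$ if $A_{f_i}/A_{f_i}(\omega)\to S'$ and $\ell(f_i)/A_{f_i}(\omega)\to0$. These are the definitions of~\cite{Xie}. The limits are positive closed currents of bidimension $(1,1)$ and mass one. A change of $\omega$ only changes their normalization.

The concentric discs of an entire curve $g$ are $g_r(z)=g(rz)$, with $r\to\infty$. We have $T(g_r)\to\infty$, and by Ahlfors' lemma these discs generate at least one current of each kind.

Choose smooth forms $\theta_1=\omega,\theta_2,\theta_3,\dots$ that are uniformly dense in $\{-\omega\le\theta\le\omega\}$, and put $\|S\|=\sum_j2^{-j}|S(\theta_j)|$. On positive currents this norm induces the weak topology. Hence generating $S$, respectively $S'$, amounts to finding for every $\eta>0$ a disc $f$ with
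\begin{align}
\|N_f-T(f)\,S\|+L(f)&<\eta\,T(f),\label{eq:N}\\
\|A_f-A_f(\omega)\,S'\|+\ell(f)&<\eta\,A_f(\omega),\label{eq:A}
\end{align}
respectively. Both conditions are open under $\mathcal C^1$ perturbations of $f$ on $\Db$.

\section{\bf Grafting families of holomorphic discs}\label{sec:graft}

We use the following theorem~\cite[Theorem 2.1]{For05}, whose case $K=\varnothing$ is due to Siu.

\smallskip
{\it Let $\Sigma$ be a closed Stein submanifold of a complex manifold. Let $K$ be a compact set which is holomorphically convex in some Stein open set containing it, and such that $K\cap\Sigma$ is holomorphically convex in $\Sigma$. Then $K\cup\Sigma$ has a Stein open neighborhood $\Omega$.}

\smallskip
In our applications the ambient manifold is a product with last factor $X$. We then take a closed embedding $\iota:\Omega\to\C^M$ and a holomorphic retraction of a neighborhood of $\iota(\Omega)$ onto $\iota(\Omega)$ (see~\cite{For}). Composing the retraction with $\iota^{-1}$ and the projection to $X$ gives a holomorphic map, which we call $\Pi$.

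\begin{Obs}\label{obs:move}
Every disc $f$ belongs to a holomorphic family of discs $f_y$, parametrized by the points $y$ near $x=f(0)$, with $f_x=f$ and $f_y(0)=y$.
\end{Obs}

\begin{proof}
Take for $\Sigma$ the graph of $f$ in $\D_\rho\times X$, for some $\rho>1$, and set
\[
f_y(w)=\Pi\big(\iota(w,f(w))+\iota(0,y)-\iota(0,x)\big).\qedhere
\]
\end{proof}

Let $F$ be a disc and let $I\subsetneq\partial\D$ be a finite union of disjoint closed arcs of positive length. A {\sl family over $I$} is a holomorphic map $H$ from a neighborhood of $I\times\Db$ to $X$ with $H(z,0)=F(z)$. We write $H_\zeta=H(\zeta,\cdot)$.

\begin{Obs}\label{obs:select}
Consider an open condition on pairs $(\zeta,f)$, where $\zeta\in\partial\D$ and $f$ is a disc. Suppose that for each $\zeta$ it is satisfied by some disc centered at $F(\zeta)$. Then there are families $H$ over sets $I$, with $\sigma(I)$ arbitrarily close to $1$, such that $(\zeta,H_\zeta)$ satisfies the condition for all $\zeta\in I$.
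\end{Obs}

\begin{proof}
Near each point of the circle use $H(z,w)=f_{F(z)}(w)$ from Observation~\ref{obs:move}. Cut the circle into finitely many arcs, each carrying such a family, and shorten the arcs slightly.
\end{proof}

The next lemma is the basic construction of Poletsky's theory. We need to follow areas and lengths through it.

\begin{Lem}[Grafting]\label{lem:graft}
Let $F$ be a disc and $H$ a family over $I$. There are discs $G_k$ and positive integers $m_k$ such that:
\begin{enumerate}
\item[\rm(i)] $G_k(0)=F(0)$, and $G_k\to F$ locally uniformly in $\D$;
\item[\rm(ii)] $N_{G_k}\to N_F+\int_IN_{H_\zeta}\dd\sigma$, and $\limsup L(G_k)\le L(F)+\int_IL(H_\zeta)\dd\sigma$;
\item[\rm(iii)] $A_{G_k}/m_k\to\int_IA_{H_\zeta}\dd\sigma$, and $\limsup\ell(G_k)/m_k\le\int_I\ell(H_\zeta)\dd\sigma$;
\item[\rm(iv)] $\operatorname{dist}(y,G_k(\partial\D))\to0$ uniformly for $y\in H(I\times\partial\D)$.
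\end{enumerate}
\end{Lem}

\begin{proof}
{\em Step 1. Extension of $H$.} For $\rho>1$ close to $1$, consider in $\D_\rho\times\C\times X$ the submanifold $\Sigma=\{(z,0,F(z))\}$ and the graph $K$ of $H$ over $I\times\Db$. The graph of $H$ over a product neighborhood of $I\times\Db$ is closed in a Stein open set, by Siu's theorem. Since $I\times\Db$ and $I$ are polynomially convex, the theorem quoted above applies to $K\cup\Sigma$. Near $I\times\Db$ write
\[
\iota(z,w,H(z,w))=\iota(z,0,F(z))+w\,h(z,w),
\]
and approximate $h$ on a neighborhood of $I\times\Db$ by a polynomial map $Q$. The map $\Pi\big(\iota(z,0,F(z))+wQ(z,w)\big)$ is holomorphic near $(\Db\times\{0\})\cup(I\times\Db)$. It equals $F$ when $w=0$, and it approximates $H$ near $I\times\Db$. By a diagonal argument we may replace $H$ by this map. So assume that, for some $\delta\in(0,1)$, the map $H$ is holomorphic near the compact set
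\[
E=\{(z,w)\in\Db\times\Db:\ |w|\le\delta\ \text{ or }\ \operatorname{dist}(z,I)\le\delta\}.
\]

{\em Step 2. The discs.} Let $p$ be an entire function with $|p|\le1$ on $\Db$ and $|p|<\delta$ on $\partial\D\setminus I$. The set of $z\in\Db$ with $|p(z)|\ge\delta$ and $\operatorname{dist}(z,I)\ge\delta$ is compact in $\D$. So for large $m$ we have $(z,z^mp(z))\in E$ for all $z\in\Db$, and
\[
G^m(z)=H\big(z,z^mp(z)\big)
\]
is a disc. These discs satisfy (i). Their derivative is $\alpha_m+\beta_m$, where
\[
\alpha_m=\partial_zH+z^mp'\,\partial_wH,\qquad \beta_m=mz^{m-1}p\,\partial_wH .
\]
The $\alpha_m$ are uniformly bounded and tend to $F'$ pointwise in $\D$, and
\[
\theta(\alpha_m+\beta_m)=\theta(\alpha_m)+\theta(\beta_m)+O(m|z|^{m-1}).
\]
In $N_{G^m}(\theta)$, the first term contributes $N_F(\theta)+o(1)$ and the last contributes $o(1)$. In $A_{G^m}(\theta)$, both contribute $O(1)$.

For the middle term put $u(z,w)=p(z)\,\partial_wH(z,wp(z))$ and substitute $z=t^{1/m}e^{i\varphi}$. With $u$ evaluated at $(t^{1/m}e^{i\varphi},te^{im\varphi})$, and $(t,\varphi)\in[0,1]\times[0,2\pi]$, we get
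\begin{gather*}
\int_\D\log\frac1{|z|}\,\theta(\beta_m)\dd A=\iint\log\frac1t\;\theta(u)\,t\dd t\dd\varphi,\\
\frac1m\int_\D\theta(\beta_m)\dd A=\iint\theta(u)\,t\dd t\dd\varphi,\qquad
\int_\D\frac{|\beta_m|}{|z|}\dd A=\iint|u|\dd t\dd\varphi .
\end{gather*}
Also $\ell(G^m)/m=\int|u(e^{i\varphi},e^{im\varphi})|\dd\varphi+o(1)$. As $m\to\infty$, we have $t^{1/m}\to1$, and the curves $(e^{i\varphi},e^{im\varphi})$ become equidistributed in $\partial\D\times\partial\D$. Hence (ii) and (iii) hold for $G^m$, with the integrals over $I$ replaced by the integrals over $\partial\D$ of the same quantities for the discs $w\mapsto H(\zeta,p(\zeta)w)$. The boundaries of these discs are uniformly approached by $G^m(\partial\D)$.

{\em Step 3. Choice of $p$.} Taking exponentials of polynomials, we can prescribe any real trigonometric polynomial as $\log|p|$ on $\partial\D$. So we can choose functions $p$ as in Step~2 with $|p|\to1$ locally uniformly in the interior of $I$ and $|p|\to0$ on $\partial\D\setminus I$. The quantities $N,L,A,\ell$ are invariant under rotation of a disc and vanish on constant discs. Dominated convergence and a diagonal argument finish the proof.
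\end{proof}

\section{\bf Envelopes with a length penalty}\label{sec:env}

For a smooth real $(1,1)$-form $\theta$ and a number $\lambda\ge0$, define
\[
\Lambda(f)=N_f(\theta)+\lambda L(f),\qquad v(x)=v_{\theta,\lambda}(x)=\inf\{\Lambda(f):f(0)=x\}.
\]
Constant discs show that $v\le0$. By Observation~\ref{obs:move}, $v$ is upper semicontinuous.

\begin{Obs}
Every disc $F$ satisfies
\begin{equation}\label{eq:submean}
v(F(0))\le\int_{\partial\D}v\circ F\dd\sigma+N_F(\theta)+\lambda L(F).
\end{equation}
\end{Obs}

\begin{proof}
Let $\psi>v\circ F$ be a continuous function on $\partial\D$. Observation~\ref{obs:select} gives families with $\Lambda(H_\zeta)<\psi(\zeta)$. By Lemma~\ref{lem:graft}(i) and (ii), $v(F(0))\le\Lambda(F)+\int_I\psi\dd\sigma$. Let $\sigma(I)\to1$, and then let $\psi$ decrease to $v\circ F$.
\end{proof}

We call $\theta$ {\sl admissible} if $v_{\theta,\lambda}\not\equiv-\infty$ for some $\lambda\ge0$.

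\begin{Prop}\label{prop:dual}
For a positive current $S$ of bidimension $(1,1)$ with $S(\omega)=1$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $S$ is a movable Nevanlinna current;
\item[\rm(b)] $S(\theta)\ge0$ for every admissible $\theta$;
\item[\rm(c)] for all $x\in X$ and $t>0$, there are discs $f_i$ centered at $x$ with $N_{f_i}\to tS$ and $L(f_i)\to0$.
\end{enumerate}
In particular, $\cM(X)$ is compact and convex.
\end{Prop}

\begin{proof}
(a)$\Rightarrow$(b). Suppose $S(\theta)<0$, and fix any $\lambda\ge0$. By (a), every point is the center of a disc with $\Lambda(f)<0$. So $v<0$ everywhere, and by semicontinuity $v\le-c$ for some $c>0$. Taking the infimum over $F$ in~\eqref{eq:submean} gives $v\le v-c$. Hence $v\equiv-\infty$.

(b)$\Rightarrow$(c). In the product of the space of real currents with $\mathbb R$, let $\mathcal C_x$ be the weak closure of
\[
\{(N_f,l):\ f(0)=x,\ l\ge L(f)\}.
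\]
This closure is convex. Indeed, given two discs centered at $x$, apply Lemma~\ref{lem:graft}(ii) to the constant disc $F\equiv x$, grafting the two discs over disjoint arcs whose measures are close to the desired weights.

If $(tS,0)\notin\mathcal C_x$, the Hahn--Banach theorem gives $\theta$ and $\lambda\in\mathbb R$ with
\[
tS(\theta)<\inf\{N_f(\theta)+\lambda l:\ f(0)=x,\ l\ge L(f)\}.
\]
Since $l$ can be arbitrarily large, $\lambda\ge0$, and the right side is $v_{\theta,\lambda}(x)\le0$. So $\theta$ is admissible and $S(\theta)<0$, contrary to (b). Thus $(tS,0)\in\mathcal C_x$. This gives (c), since the weak topology on positive currents is metrizable.

(c)$\Rightarrow$(a). Take $t=1$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Fix $S\in\cM(X)$, an Ahlfors current $S'$, a number $\eta>0$ and a disc $F$. We claim that $F$ can be approximated, locally uniformly in $\D$, by discs satisfying both~\eqref{eq:N} and~\eqref{eq:A}. We graft three times. By Lemma~\ref{lem:graft}(i), each graft changes the disc as little as we wish on a given compact subset of $\D$.

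{\em Step 1.} Let $t>0$. By Proposition~\ref{prop:dual}(c) and Observation~\ref{obs:select}, there is a family over a set $I$ with $\sigma(I)\ge1/2$ and $\|N_{H_\zeta}-tS\|+L(H_\zeta)<1$. Grafting it gives a disc $F_1$ with
\[
\|N_{F_1}-\sigma(I)\,tS\|+L(F_1)\le T(F)+L(F)+2 .
\]
The right side is independent of $t$. So for large $t$ the disc $F_1$ satisfies~\eqref{eq:N}.

{\em Step 2.} Choose a disc $f$ satisfying~\eqref{eq:A}, and an open neighborhood $W$ of $f(0)$ such that the discs $f_y$, $y\in W$, still satisfy it. Any two points of $X$ lie in the image of a holomorphic map $\D\to X$~\cite{Win}. After reparametrization and restriction, we get a disc centered at $F_1(1)$ whose boundary meets $W$. Extend it by Observation~\ref{obs:move} to a family over a short arc containing $1$, and graft. By Lemma~\ref{lem:graft}(iv), we obtain a disc $F_2$ with $F_2(\zeta_0)\in W$ for some $\zeta_0\in\partial\D$. By (ii), condition~\eqref{eq:N} survives if the arc is short enough.

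{\em Step 3.} Graft the family $H_\zeta=f_{F_2(\zeta)}$ over a short arc containing $\zeta_0$. Again~\eqref{eq:N} survives. Inequality~\eqref{eq:A} is convex and homogeneous in $(A_f,\ell(f))$, so by (iii) the resulting discs eventually satisfy it. This proves the claim.

\smallskip
For $j\ge1$, let $\mathcal U(S,S',j)$ be the set of $g:\C\to X$ such that some $g_r$ with $r>j$ satisfies~\eqref{eq:N} and~\eqref{eq:A} with $\eta=1/j$. This set is open. To see that it is dense, take any $g$ and a large $r$, and apply the claim to $F=g_r$. By the weak Oka-1 property, we can approximate the resulting disc on a neighborhood of $\Db$ by an entire map $G$. Then $G(z/r)$ lies in $\mathcal U(S,S',j)$ and is close to $g$ on $\Db_{r/2}$.

Omitting Step~1 shows that the set defined by~\eqref{eq:A} alone is also open and dense. Step~2 alone shows the same for $\{g:g(\C)\cap W\ne\varnothing\}$, where $W$ is any nonempty open set. Let $S$ and $S'$ run through countable dense subsets of $\cM(X)$ and of the set of Ahlfors currents, let $W$ run through a countable base, and let $j\ge1$. By Baire's theorem, the intersection of all these open sets is a dense $G_\delta$ set. Its members have the stated properties, by a diagonal choice of radii.\qed

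\medskip
For the other two theorems we need some local information about $v$.

\begin{Obs}\label{obs:local}
If $v=v_{\theta,\lambda}\not\equiv-\infty$, then $v\in L^1(X)$. There are $c,C>0$ such that, for all $x\in X$ and all sufficiently small $r>0$, uniformly in $x$,
\begin{equation}\label{eq:local}
\sup_{B(x,r)}v\le\frac{c}{r^{2n}}\int_{B(x,r)}v+C,
\qquad\qquad
\frac1{r^{2n}}\int_{B(x,r)}|v|\le\frac Cr .
\end{equation}
\end{Obs}

\begin{proof}
Work in a finite atlas in which every point is the center of a coordinate ball of a fixed radius $3\rho$. Averaging~\eqref{eq:submean} over affine discs shows that $v(y)$ is at most $C$ plus the mean of $v$ over any coordinate ball centered at $y$ of radius at most $\rho$. Thus $v$ is integrable on a ball of fixed size about each point where it is finite. Since $X$ is connected, $v\in L^1(X)$. For $y\in B(x,r)$, choose a coordinate ball about $y$ of radius $O(r)$ containing $B(x,r)$. As $v\le0$, the first inequality follows.

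Let $\bar v(s)$ be the mean of $v$ over the coordinate ball of center $x$ and radius $s$. Apply~\eqref{eq:submean} to the discs $z\mapsto x+(1+z)a$ and average over $|a|<\rho$. This gives
\[
\int_{\partial\D}\bar v(\rho|1+\zeta|)\dd\sigma(\zeta)\ge\bar v(\rho)-C\ge-C'.
\]
The integrand is nonpositive. On the set where $r\le\rho|1+\zeta|\le2r$, which has measure at least a constant times $r$, it is at most $2^{-2n}\bar v(r)$. Hence $|\bar v(r)|=O(1/r)$.
\end{proof}

\section{\bf Homogeneous manifolds and blow-ups}\label{sec:hom}

\noindent{\bf Proof of Theorem B(1).}
Let $X'\to X$ be a finite unramified cover on which a complex Lie group $\mathsf G$ acts holomorphically and transitively. Then $X'$ is Oka, and hence so is $X$~\cite{For}. By Theorem~A and Proposition~\ref{prop:dual}, it suffices to prove that $S(\theta)\ge0$ for every Nevanlinna current $S$ and every admissible $\theta$.

Choose $\lambda$ with $v=v_{\theta,\lambda}\in L^1(X)$, and pull $v,\theta,\omega$ back to $X'$. Inequality~\eqref{eq:submean} holds for all discs in $X'$. Given $\varepsilon>0$, take a smooth compactly supported probability measure $\chi$ on $\mathsf G$, concentrated so near the identity that $\gamma^*\theta\le\theta+\varepsilon\omega$ and $\gamma^*\omega\le4\omega$ on its support. The function
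\[
V(x)=\int_{\mathsf G}v(\gamma x)\dd\chi(\gamma)
\]
is smooth, because the maps $\gamma\mapsto\gamma x$ are submersions. Averaging~\eqref{eq:submean} over the discs $\gamma\circ f$ gives
\[
V(f(0))-\int_{\partial\D}V\circ f\dd\sigma\le N_f(\theta)+\varepsilon T(f)+2\lambda L(f).
\]
Now $L(f)/2\pi$ is the mean length of the image of a radius, and $V$ is Lipschitz. So the left side is at least $-C_\varepsilon L(f)$. Since discs in $X$ lift to $X'$, every disc in $X$ satisfies
\[
N_f(\theta)\ge-\varepsilon T(f)-(C_\varepsilon+2\lambda)L(f).
\]
Along a sequence generating $S$ this gives $S(\theta)\ge-\varepsilon$. Let $\varepsilon\to0$.\qed

\medskip\noindent{\bf Proof of Theorem B(2).}
If $\phi:\CP^1\to X$ is the normalization of a rational curve $\Gamma'$, then $|\phi'(z)|=O(|z|^{-2})$ at infinity. Therefore
\begin{equation}\label{eq:rational}
N_{\phi_r}/\log r\to[\Gamma'],\qquad L(\phi_r)=O(1).
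\end{equation}
So every rational curve gives, after normalization of its mass, a Nevanlinna current.

Let $g$ be an entire curve. If $g(\C)\subset D$, all currents in $\cN(g)$ are supported in $D$. Since $X$ is uniruled, it contains a rational curve not lying in $D$, and $g$ misses the corresponding current.

If $g(\C)\not\subset D$, let $\theta_D$ be the Chern form of a smooth metric on $\mathcal O(D)$. The First Main Theorem gives $N_{g_r}(\theta_D)\ge-O(1)$ for $r\ge1$. So $S(\theta_D)\ge0$ for all $S\in\cN(g)$, and $g$ misses the current of $\Gamma$.

Finally, the blow-up of $\CP^2$ at a point is a $\CP^1$-bundle over $\CP^1$, hence is Oka~\cite{For}. Take both $D$ and $\Gamma$ to be the exceptional curve.\qed

\begin{Rmk}
On this blow-up, let $E$ be the exceptional curve and $\Gamma$ a fiber of the ruling. A current $a[E]+b[\Gamma]$ of mass one, with $a,b\ge0$, is a Nevanlinna current of a Zariski dense entire curve if and only if $a\le b$. Necessity follows by intersecting with $E$. Conversely, let $\theta$ be admissible and $v=v_{\theta,\lambda}\in L^1$. By~\eqref{eq:rational}, $\theta$ has nonnegative integral on every rational curve through a point where $v$ is finite. This applies to a dense set of fibers and to a dense set of lines of $\CP^2$. In the limit, $[\Gamma](\theta)\ge0$ and $([E]+[\Gamma])(\theta)\ge0$. Proposition~\ref{prop:dual} and Theorem~A now give sufficiency.
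\end{Rmk}

\section{\bf Currents of Zariski dense entire curves}\label{sec:dense}

In this section $X$ is projective. In place of a group action we use a local spray on a negative bundle, as constructed by Forstneri\v c and L\'arusson~\cite{FL}. We recall the argument.

\begin{Obs}\label{obs:spray}
For a suitable embedding $X\subset\CP^M$ and some $m$, there is a holomorphic map $s$ from a neighborhood of the zero section of $\mathcal O_X(-1)^{\oplus m}$ to $X$, with $s(0_x)=x$, whose derivative along the fiber at $0_x$ is onto $T_xX$ for every $x$.
\end{Obs}

\begin{proof}
Start with any embedding, and consider the affine cone over $X$. Finitely many polynomial vector fields tangent to the cone span its tangent spaces away from the vertex. Splitting them into homogeneous parts and multiplying by monomials, we get such fields $W_1,\dots,W_m$ of a common degree $k+1\ge2$. The time-one map $\Phi_\tau$ of $\sum\tau_jW_j$ is defined at $y$ when $|\tau||y|^k$ is small, and $\Phi_\tau(cy)=c\,\Phi_{c^k\tau}(y)$. So the point $[\Phi_\tau(y)]\in X$ depends only on $(\tau_jy^{\otimes k})_j\in\mathcal O_X(-k)^{\oplus m}$. Now pass to the $k$-th Veronese embedding.
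\end{proof}

Fix this embedding, and let $\hat X\subset\C^{M+1}\setminus\{0\}$ be the cone over $X$. It is the complement of the zero section in $\mathcal O_X(-1)$. We take for $\omega$ the Fubini--Study form, normalized so that a holomorphic lift $\hf$ of $f$ to $\hat X$ satisfies
\begin{equation}\label{eq:FS}
\Delta\log|\hf|=2|f'|^2,\qquad |\hf'|^2=|\hf|^2|f'|^2+\big|\nabla|\hf|\big|^2 .
\end{equation}
Here $|\hf|$ and $|\hf'|$ are Euclidean norms. Fix also an admissible $\theta$ and a number $\lambda$ such that $v=v_{\theta,\lambda}\not\equiv-\infty$.

\medskip\noindent{\bf Idea.}
If a current of $g$ is negative on $\theta$, we show that $v$ has a logarithmic singularity of uniform strength at every point of $g(\C)$. We then show that such points cannot be Zariski dense. The next two lemmas carry out these steps.

\medskip\noindent{\bf Key Lemma.}
{\it For every $\varepsilon>0$ there are $c,C,\delta>0$ such that, for every disc $f$,
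\[
v\le c\,\big(N_f(\theta)+\varepsilon T(f)\big)+C\big(L(f)+1\big)
\qquad\text{on}\quad B\big(f(0),\,\delta e^{-T(f)/\pi}\big).
\]}

\begin{Lem}\label{lem:siu}
Let $\kappa>0$ and $T_i\to\infty$. Let $Z$ be the set of $x\in X$ such that $v\le-\kappa T_i$ on $B(x,e^{-T_i})$ for all sufficiently large $i$, depending on $x$. Then $Z$ is not Zariski dense.
\end{Lem}

We postpone their proofs and first deduce the theorem.

\medskip\noindent{\bf Proof of Theorem C.}
Let $g$ be Zariski dense, let the discs $g_{r_i}$ generate $S$, and put $T_i=T(g_{r_i})$. By Proposition~\ref{prop:dual}, it suffices to rule out $S(\theta)=-3\varepsilon<0$.

For $a\in\D$ let $\phi_a(z)=(z+a)/(1+\bar az)$. Fix $b\in\C$. For large $i$ the disc $f_i=g_{r_i}\circ\phi_{b/r_i}$ is centered at $g(b)$. In terms of the Green function
\[
\mathcal G_r(z,b)=\log\frac{|r^2-\bar bz|}{r|z-b|}
\]
of $\D_r$, we have
\[
N_{f_i}=g_*\big(\mathcal G_{r_i}(\cdot,b)\,[\D_{r_i}]\big),\qquad
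L(f_i)=\int_{\D_{r_i}}|\nabla_z\mathcal G_{r_i}(z,b)|\,|g'|\dd A .
\]
Since $|\nabla_z\mathcal G_r(z,b)|\le2/|z-b|$, we get $L(f_i)\le4L(g_{r_i})+O(1)=o(T_i)$.

Fix $\rho>2|b|$. For $\rho\le|z|<r$, Harnack's inequality in the second variable gives $\mathcal G_r(z,b)=(1+O(|b|/\rho))\,\mathcal G_r(z,0)$. On $\D_\rho$, the difference $\mathcal G_r(\cdot,b)-\mathcal G_r(\cdot,0)$ stays bounded in $L^1$ as $r\to\infty$. Letting $i\to\infty$ and then $\rho\to\infty$, we find $N_{f_i}/T_i\to S$. In particular $T(f_i)/T_i\to1$.

The Key Lemma applied to $f_i$ now gives $v\le-c\varepsilon T_i$ on $B(g(b),e^{-T_i})$ for all large $i$. The constant $c\varepsilon$ is independent of $b$. Since $g(\C)$ is Zariski dense, this contradicts Lemma~\ref{lem:siu}.

Thus $\cN(h)\subset\cM(X)$ for every Zariski dense $h$. If $X$ has the weak Oka-1 property, Theorem~A shows that a generic $g$ is Zariski dense and satisfies $\cM(X)\subset\cN(g)$. This proves the equalities. Compactness and convexity come from Proposition~\ref{prop:dual}.\qed

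\medskip\noindent{\bf An averaging operator.}
Both remaining proofs use the invariant measure $\mathrm{d}\mu=(1-|z|^2)^{-2}\dd A$ on $\D$ and the operator
\[
Pu(a)=\frac1{\mu(\D_{1/4})}\int_{\D_{1/4}}u\circ\phi_a\dd\mu .
\]
It averages over hyperbolic discs of a fixed radius. It preserves positivity, is symmetric with respect to $\mu$, fixes harmonic functions, and satisfies $Pu\ge u$ for subharmonic $u$. Both $\mu$ and $P$ descend, with these properties, to any Riemann surface covered by $\D$.

\medskip\noindent{\bf Proof of Lemma~\ref{lem:siu}.}
Suppose that $Z$ is Zariski dense. Let $k$ be a large integer. The constants in the $O(\cdot)$ terms below do not depend on $k$.

{\em Step 1. A curve through many points of $Z$.} Embed $X$ by the complete linear system $|\mathcal O_X(k)|$, and put $\nu=h^0(X,\mathcal O_X(k))-n$. This number is comparable to $k^n$. A general linear subspace of codimension $n-1$ has dimension $\nu$. By Bertini's theorem and the nondegeneracy of general hyperplane sections~\cite[Lecture 18]{Har}, it meets $X$ transversally in an irreducible curve which spans it. Hence there is a nonempty Zariski open set of tuples $(x_0,\dots,x_\nu)\in X^{\nu+1}$ which span such a subspace.

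The set $\{v>-\infty\}\times Z^\nu$ is Zariski dense in $X^{\nu+1}$. So we obtain a smooth connected curve $\Gamma$ through distinct points $x_0,\dots,x_\nu$, with $v(x_0)>-\infty$ and $x_1,\dots,x_\nu\in Z$. We have $\int_\Gamma\omega=O(k^{n-1})$. By adjunction, the genus of $\Gamma$ is $O(k^n)$. The surface $\Gamma^*=\Gamma\setminus\{x_1,\dots,x_\nu\}$ is covered by $\D$, and Gauss--Bonnet gives $\mu(\Gamma^*)=O(k^n)$.

{\em Step 2. An upper bound.} Write $\omega|_{\Gamma^*}=\beta^2\dd\mu$ with $\beta>0$. For $a\in\Gamma^*$, let $\psi_a:\D\to\Gamma^*$ be a universal covering with $\psi_a(0)=a$. Apply~\eqref{eq:submean} to the discs $\psi_a(\rho\,\cdot)$ and average over $0<\rho\le1/4$. We obtain
\[
v\le Pv+h\quad\text{on }\Gamma^*,\qquad
h(a)=C\int_{\D_{1/4}}(\beta^2+\beta)\circ\psi_a\,\frac{\mathrm{d}A}{|z|},
\]
where $C$ depends only on $\theta$ and $\lambda$. The kernel defining $h$ depends only on hyperbolic distance, so it is symmetric. Fubini's theorem and the Cauchy--Schwarz inequality give
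\begin{equation}\label{eq:upper}
\int_{\Gamma^*}h\dd\mu=C'\int_{\Gamma^*}(\beta^2+\beta)\dd\mu
=O\big(k^{n-1}+\sqrt{k^{n-1}\cdot k^n}\big)=O(k^{n-1/2}).
\end{equation}
Moreover, $v$ is integrable on a hyperbolic disc of fixed radius about every point where it is finite. As $v(x_0)>-\infty$, it is finite almost everywhere on $\Gamma^*$.

{\em Step 3. A lower bound.} The $\nu$ punctures have pairwise disjoint standard cusp neighborhoods $\{\operatorname{Im}\xi>1\}/(\xi\sim\xi+1)$, and $e^{2\pi i\xi}$ is a local coordinate at each puncture. Put $Y=\max(\operatorname{Im}\xi,2)$ in the cusps and $Y=2$ elsewhere. This function is subharmonic, so $PY-Y\ge0$. On an averaging disc of $P$, the ratio of $\operatorname{Im}\xi$ to its value at the center lies between $3/5$ and $5/3$. Near $\operatorname{Im}\xi=2$, the function $PY-Y$ is therefore the same in all cusps, and it is positive there. Hence
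\[
\int_{\Gamma^*}(PY-Y)\dd\mu\ge c_0\nu
\]
with an absolute constant $c_0>0$.

Consider the bounded functions
\[
u_i=\max\Big(1+\frac v{\kappa T_i},\,0\Big),\qquad Y_i=\max(2T_i-Y,\,0).
\]
We have $u_i\to1$ almost everywhere and $u_i-Pu_i\le h/(\kappa T_i)$. The punctures belong to $Z$, so for large $i$ the function $u_i$ vanishes on $\{Y\ge T_i\}$. On the averaging disc about a point with $Y<T_i$ we have $Y<2T_i$. At such a point, then, $Y_i-PY_i=PY-Y$. By the symmetry of $P$,
\[
\int u_i\,(PY-Y)\dd\mu=\int u_i\,(Y_i-PY_i)\dd\mu=\int Y_i\,(u_i-Pu_i)\dd\mu\le\frac2\kappa\int h\dd\mu .
\]
Let $i\to\infty$. Fatou's lemma and~\eqref{eq:upper} give $c_0\nu=O(k^{n-1/2})$, which is false for large $k$.\qed

\medskip\noindent{\bf Proof of the Key Lemma.}
The plan is to deform $f$ by the spray and to average~\eqref{eq:submean}, as in Section~\ref{sec:hom}. Done on the whole disc, this costs an extra length $\int|\hf'|\,|z|^{-1}\dd A$, for which we have no bound in terms of $L(f)$ and $T(f)$. We therefore work on one hyperbolic disc at a time, and use a second order estimate where $\hf$ varies little. Put $\theta_\varepsilon=\theta+\varepsilon\omega$. Constants may depend on $\theta,\lambda,\varepsilon$, but never on $f$.

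\smallskip
{\em Step 1. Regularization on the cone.} Let $\chi$ be a smooth probability measure with compact support in the unit ball of $\C^m$. Let $\delta\in(0,1)$ be small. For $w\in\hat X$ with $|w|\le\delta$, write $s(w,\tau)=s(\tau_1w,\dots,\tau_mw)$ and define
\[
V(w)=\int v\big(s(w,\tau)\big)\dd\chi(\tau)\le0 .
\]
Use finitely many coordinate systems $(x,t)$ on $\hat X$. Here $x$ is a chart on $X$, and $t$ is one of the coordinates of $w\in\C^{M+1}$, with $|t|$ comparable to $|w|$. In these coordinates
\[
s(w,\tau)=s_0(x,t\tau),\qquad s_0(x,u)=x+b(x)u+O(|u|^2),
\]
where $s_0$ is holomorphic and the matrix $b(x)$ is surjective.

Fix $w_0=(x_0,t_0)$ and put $r=|w_0|$. Introduce rescaled coordinates $\xi=(\xi',\xi'')$, $|\xi|\le1/2$, by $x=x_0+t_0\xi'$ and $t=t_0(1+\xi'')$. The map
\[
\tau\longmapsto y=\frac{s_0(x,t\tau)-x_0}{t_0}=\xi'+(1+\xi'')\,b(x_0)\tau+O(t_0)
\]
depends holomorphically on $(x_0,t_0,\xi)$, also at $t_0=0$. It is a submersion if $\delta$ is small. So it pushes $\chi$ forward to a smooth density $K(x_0,t_0,\xi,y)$ with uniformly bounded support and derivatives, and
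\[
V=\int v(x_0+t_0y)\,K(x_0,t_0,\xi,y)\dd y .
\]
Thus $V$ is smooth. Since $K$ is bounded and $v\le0$, the first inequality of~\eqref{eq:local}, on a ball of radius $O(r)$, gives
\begin{equation}\label{eq:vV}
v\le c\,V(w_0)+C\qquad\text{on }B(x_0,|w_0|).
\end{equation}
The second inequality shows that the fourth derivatives of $V$ in $\xi$ are $O(1/r)$.

Let $e\in\C^{n+1}$ be a unit vector and $0<\eta<1/2$. The image under $s(\cdot,\tau)$ of the disc $z\mapsto\xi=\eta ze$ has derivative $O(r\eta)$. By~\eqref{eq:submean}, the mean of $V$ over the boundary of this disc is at least $V(w_0)-Cr\eta$. By Taylor's formula, the same mean equals
\[
V(w_0)+\eta^2\mathcal L(e)+O(\eta^4/r),
\]
where $\mathcal L$ is the Levi form of $V$ in $\xi$ at $\xi=0$. So $\mathcal L(e)\ge-C(r/\eta+\eta^2/r)$, and the choice $\eta=r^{2/3}$ gives $\mathcal L(e)\ge-Cr^{1/3}$. Undoing the rescaling, we get
\begin{equation}\label{eq:levi}
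\Delta(V\circ\hf)\ge-C\,|\hf|^{-5/3}\big(|f'|^2+|\hf'|^2\big)
\end{equation}
for every holomorphic $\hf:\D\to\hat X$ with $|\hf|\le\delta$ and projection $f$.

For such a map put $f^\tau=s(\hf,\tau)$. In coordinates, $f^\tau=f+O(\delta)$ and $(f^\tau)'=f'+O(\delta|f'|+|\hf'|)$. We now fix $\delta$ so small that
\begin{equation}\label{eq:deform}
\theta\big((f^\tau)'\big)\le\theta_\varepsilon(f')+C|\hf'|^2,\qquad |(f^\tau)'|\le C\big(|f'|+|\hf'|\big).
\end{equation}

\smallskip
{\em Step 2. The estimate on one hyperbolic disc.} For $\hf$ as above and $0<\rho\le1/4$, set
\begin{align*}
\mathcal E&=V(\hf(0))-\int_{\partial\D}V(\hf(\rho\zeta))\dd\sigma(\zeta)-\int_{\D_\rho}\log\frac\rho{|z|}\,\theta_\varepsilon(f')\dd A,\\
R(\hf)&=\int_{\D_{3/4}}\Big(\frac{|f'|}{|z|}+|\hf|^{-5/3}|\hf'|^2\Big)\dd A .
\end{align*}
We claim that
\begin{equation}\label{eq:step}
\mathcal E\le C\,R(\hf).
\end{equation}

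Write $R=R(\hf)$ and $d=\sup_{\D_{1/4}}|\hf'|$. Cauchy's estimate gives $d\le C$. Apply~\eqref{eq:submean} to the discs $f^\tau(\rho\,\cdot)$, integrate in $\tau$, and use~\eqref{eq:deform}. This gives $\mathcal E\le C(R+d+d^2)$. So~\eqref{eq:step} holds whenever $d\le CR$. Put $J=\int_{\D_{3/4}}|\hf'|\dd A$. The mean value inequality gives $\sup_{\D_{1/2}}|\hf'|\le C_0J$ with an absolute constant $C_0$.

{\em Case 1: $|\hf(0)|\le C_0J$.} Integration along radii gives $\int_{\D_{3/4}}|\hf|\dd A\le C(|\hf(0)|+J)\le CJ$. Since $|\hf|\le1$, the Cauchy--Schwarz inequality yields
\[
J^2\le\int_{\D_{3/4}}|\hf|\dd A\cdot\int_{\D_{3/4}}\frac{|\hf'|^2}{|\hf|}\dd A\le CJR .
\]
Hence $d\le C_0J\le CR$, as required.

{\em Case 2: $|\hf(0)|>C_0J$.} Then $|\hf-\hf(0)|\le|\hf(0)|/2$ on $\D_{1/2}$. So $f(\D_{1/2})$ lies in a fixed bounded part of the unitary affine chart of $\CP^M$ centered at $f(0)$, where $\omega$ is comparable to the Euclidean metric. The mean value inequality, for the derivative of $f$ in this chart and for $\hf'$, gives
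\[
\sup_{\D_{1/4}}|f'|\le CR,\qquad d^2\le|\hf(0)|^{-5/3}d^2\le CR .
\]
If $d\le\sup_{\D_{1/4}}|f'|$, we again have $d\le CR$. Otherwise $|f'|\le d$ on $\D_{1/4}$. There we then have $|\theta_\varepsilon(f')|\le CR$ and, by~\eqref{eq:levi}, $\Delta(V\circ\hf)\ge-CR$. In this case~\eqref{eq:step} follows from Jensen's formula.

\smallskip
{\em Step 3. Summation.} Let $f$ be any disc. Lift it to $\hat X$, and multiply the lift by a zero-free holomorphic function so that $|\hf|=\delta$ on $\partial\D$. Then $|\hf|\le\delta$ on $\D$. By~\eqref{eq:FS} and Jensen's formula,
\begin{equation}\label{eq:radius}
|\hf(0)|=\delta e^{-T(f)/\pi}.
\end{equation}
Put $Q=|\hf|^{-5/3}|\hf'|^2$ and $q(z)=1-|z|^2$. From~\eqref{eq:FS} we also get $\Delta|\hf|^{1/3}\ge Q/9$. As $q\le2\log(1/|z|)$ and $|\hf|\le1$, Jensen's formula gives
\begin{equation}\label{eq:Q}
\int_\D q\,Q\dd A\le36\pi .
\end{equation}

The function $U(a)=N_{f\circ\phi_a}(\theta_\varepsilon)$ is the Green potential of $\theta_\varepsilon(f')$. It is continuous on $\Db$, vanishes on $\partial\D$, and satisfies $\Delta U=-2\pi\theta_\varepsilon(f')$. Put $\Psi=V\circ\hf-U$ and $h(a)=R(\hf\circ\phi_a)$. Applying~\eqref{eq:step} to $\hf\circ\phi_a$ and averaging over $\rho$, we get $\Psi\le P\Psi+Ch$ on $\D$. Since $V\le0$, iteration gives
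\begin{equation}\label{eq:iterate}
\Psi(0)\le P^j|U|(0)+C\sum_{i\ge0}P^ih(0)\qquad(j\ge1).
\end{equation}

The function $q$ is positive and strictly superharmonic. So $q-Pq$ is positive and continuous. For a compact set $K\subset\D$ we thus have $\mathbf 1_K\le C_K(q-Pq)$, and summing gives
\begin{equation}\label{eq:transient}
\sum_{i\ge0}P^i\mathbf 1_K\le C_K\,q .
\end{equation}
In particular $P^j\mathbf 1_K(0)\to0$ for every $K$. As $U$ is bounded and vanishes on $\partial\D$, it follows that $P^j|U|(0)\to0$. By the symmetry of $P$ and~\eqref{eq:transient},
\[
\sum_{i\ge1}P^ih(0)=\frac1{\mu(\D_{1/4})}\int_\D h\,\sum_{i\ge0}P^i\mathbf 1_{\D_{1/4}}\dd\mu\le C\int_\D h\,q\dd\mu .
\]

To bound the last integral, let $\varrho(a,z)=|\phi_a^{-1}(z)|$, which is symmetric in $a$ and $z$. A change of variables gives
\[
h(a)\le C\int_{\varrho(a,z)<3/4}\Big(\frac{q(z)|f'(z)|}{\varrho(a,z)}+q(z)^2Q(z)\Big)\dd\mu(z).
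\]
On this region $q(a)\le Cq(z)$. Moreover, $\int_{\varrho(a,z)<3/4}\varrho(a,z)^{-1}\dd\mu(a)$ is a finite constant independent of $z$. By Fubini's theorem and~\eqref{eq:Q},
\[
\int_\D h\,q\dd\mu\le C\int_\D\big(|f'|+qQ\big)\dd A\le C\big(L(f)+1\big).
\]
The same bound holds for $h(0)=R(\hf)$. Thus~\eqref{eq:iterate} yields
\[
V(\hf(0))\le N_f(\theta)+\varepsilon T(f)+C\big(L(f)+1\big).
\]
Together with~\eqref{eq:vV} and~\eqref{eq:radius}, this proves the Key Lemma.\qed

\begin{thebibliography}{99}
\small

\bibitem{Bru} Brunella, M.: {\em Courbes enti\`eres et feuilletages holomorphes.} Enseign. Math. 45, 195--216, 1999.

\bibitem{BS} Bu, S.; Schachermayer, W.: {\em Approximation of Jensen measures by image measures under holomorphic functions and applications.} Trans. Amer. Math. Soc. 331, 585--608, 1992.

\bibitem{Cat} Cattalani, S.: {\em Ahlfors currents and symplectic non-hyperbolicity.} arXiv:2504.10790, 2025.

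\bibitem{CFX} Chen, Y.; Forn\ae ss, J. E.; Xie, S.-Y.: {\em Generating all Ahlfors currents by a single entire curve.} arXiv:2511.12473, 2025.

\bibitem{Dem} Demailly, J.-P.: {\em Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection.} In Contributions to Complex Analysis and Analytic Geometry, 105--126, Vieweg, 1994.

\bibitem{Duv} Duval, J.: {\em Sur le lemme de Brody.} Invent. Math. 173, 305--314, 2008.

\bibitem{For05} Forstneri\v c, F.: {\em Extending holomorphic mappings from subvarieties in Stein manifolds.} Ann. Inst. Fourier 55, 733--751, 2005.

\bibitem{For} Forstneri\v c, F.: {\em Stein Manifolds and Holomorphic Mappings.} 2nd edition, Springer, 2017.

\bibitem{FL} Forstneri\v c, F.; L\'arusson, F.: {\em Every projective Oka manifold is elliptic.} arXiv:2502.20028, 2025.

\bibitem{Har} Harris, J.: {\em Algebraic Geometry: A First Course.} Springer, 1992.

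\bibitem{HX} Huynh, D. T.; Xie, S.-Y.: {\em On Ahlfors currents.} J. Math. Pures Appl. 156, 307--327, 2021.

\bibitem{LS} L\'arusson, F.; Sigurdsson, R.: {\em Plurisubharmonic functions and analytic discs on manifolds.} J. Reine Angew. Math. 501, 1--39, 1998.

\bibitem{LSWZ} Li, Y.; Sun, H.; Wang, Z.; Zhou, X.: {\em Disc functionals and rational curves.} arXiv:2611.30833, 2026.

\bibitem{Mag} Magn\'usson, B. S.: {\em Extremal $\omega$-plurisubharmonic functions as envelopes of disc functionals.} Ark. Mat. 49, 383--399, 2011.

\bibitem{McQ} McQuillan, M.: {\em Diophantine approximations and foliations.} Publ. Math. Inst. Hautes \'Etudes Sci. 87, 121--174, 1998.

\bibitem{Pol} Poletsky, E. A.: {\em Holomorphic currents.} Indiana Univ. Math. J. 42, 85--144, 1993.

\bibitem{Ros} Rosay, J.-P.: {\em Poletsky theory of disks on holomorphic manifolds.} Indiana Univ. Math. J. 52, 157--169, 2003.

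\bibitem{Siu74} Siu, Y.-T.: {\em Analyticity of sets associated to Lelong numbers and the extension of closed positive currents.} Invent. Math. 27, 53--156, 1974.

\bibitem{Win} Winkelmann, J.: {\em Non-degenerate maps and sets.} Math. Z. 249, 783--795, 2005.

\bibitem{WX} Wu, H.; Xie, S.-Y.: {\em Entire curves generating all shapes of Nevanlinna currents.} J. Lond. Math. Soc. (2) 111, e70177, 2025.

\bibitem{Xie} Xie, S.-Y.: {\em Entire curves producing distinct Nevanlinna currents.} arXiv:2309.04690, 2023.

\end{thebibliography}
\end{document}
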